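\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathsf K}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Sch}{\mathsf S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frS}{\mathfrak S}

\begin{document}
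\title{Uniqueness of Koszul duality\\ for strict polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the invertible objects in the derived category of strict polynomial functors of degree $d$, over any commutative ring. Locally on the base they are shifted tensor powers of the exterior power. Globally there are more: over the integers the square of Koszul duality has one factor for each prime $p\le d$. We use this to classify the derived autoequivalences that respect the external tensor product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Koszul duality for strict polynomial functors goes back to Cha{\l}upnik \cite{Ch} and Touz\'e \cite{To1}. Krause showed that, for every commutative ring $k$, the category $\Rep\Ga^d_k$ of strict polynomial functors of degree $d$ has an internal tensor product, and that the exterior power yields an equivalence
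\[\La^d\lotimes_{\Ga^d_k}-\colon\D(\Rep\Ga^d_k)\xrightarrow{\ \sim\ }\D(\Rep\Ga^d_k);\]
see \cite[Theorem~1.1]{Kr}. The purpose of this paper is:
\begin{itemize}
\item to find all complexes that can replace $\La^d$ in this theorem,
\item to exhibit new equivalences when $k$ has several residue characteristics, and
\item to characterise Koszul duality by the external tensor product alone.
\end{itemize}

Call a complex $X$ \emph{invertible} if $X\lotimes_{\Ga^d_k}-$ is an equivalence. The isomorphism classes of invertible complexes form an abelian group $\Pic\Ga^d_k$. We write $K_d$ for $\La^d$ viewed as an element of this group, and $K_d^n$ ($n\in\bbZ$) for its powers. The group $\Pic\D(k)$ of invertible complexes of $k$-modules is the product of $\Pic k$ and the group of locally constant functions $\Spec k\to\bbZ$; see \cite{Fa}. For $d\le 1$ it equals $\Pic\Ga^d_k$.

For $d\ge2$ set $V(d!)=\{\frp\in\Spec k\mid d!\in\frp\}$. Let $N_d(k)$ be the group of pairs $\nu=(\e,n)$ of locally constant functions
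\[\e\colon\Spec k\to\bbZ/2\quad\text{and}\quad n\colon V(d!)\to\bbZ\]
such that $n\equiv\e\pmod 2$ on $V(d!)$. We put $\nu(\frp)=n(\frp)$ if $d!\in\frp$, and $\nu(\frp)=\e(\frp)$ otherwise.

\begin{thm}\label{th:pic}
Let $k$ be a commutative ring and $d\ge 2$.
\begin{enumerate}
\item A complex in $\D(\Rep\Ga^d_k)$ is invertible if and only if it is perfect and, Zariski locally on $\Spec k$, isomorphic to $K_d^n[s]$ for some integers $n,s$.
\item There is an isomorphism of groups
\[\Pic\D(k)\times N_d(k)\xrightarrow{\ \sim\ }\Pic\Ga^d_k,\qquad (L,\nu)\mapsto L\otimes K_d^\nu,\]
where $K_d^\nu$ becomes $K_d^{\nu(\frp)}$ over the residue field of each prime $\frp$.
\end{enumerate}
\end{thm}

Thus over a field, or a local ring, Koszul duality and the shift generate all equivalences of this kind. This fails over the integers, where $\Pic\Ga^d_\bbZ$ is free of rank $1+\pi(d)$, with $\pi(d)$ the number of primes $p\le d$. The additional objects are direct summands $T_p$ of $\Ga^d\oplus S^d$, and they refine Krause's formula $K_d^2\cong S^d$ to a factorisation
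\[K_d^2\cong\bigotimes_{p\le d}T_p.\]

Our second theorem makes no assumption about the internal tensor product. Let $\D_d$ be the category of perfect complexes in $\D(\Rep\Ga^d_k)$, and write $*\colon\D_a\times\D_b\to\D_{a+b}$ for the external, that is pointwise, tensor product. A \emph{monoidal equivalence} is a sequence of $k$-linear exact equivalences $\Phi_d\colon\D_d\to\D_d$ ($d\ge0$) with natural isomorphisms
\[\Phi_aX*\Phi_bY\cong\Phi_{a+b}(X*Y)\quad\text{and}\quad k\cong\Phi_0k\]
satisfying the associativity and unit axioms. Set
\[N_\infty(k)=\lim_dN_d(k)\quad\text{and}\quad U(k)=\{u\in k\mid u^2=1,\ 2u=2\},\]
where the limit is formed by restricting the functions $n$. The group $U(k)$ is trivial if $k$ is reduced, since $(u-1)^2=0$. Each $u\in U(k)$ gives a Morita equivalence $\theta_u$, with $\theta_1$ the identity; see Lemma~\ref{le:theta}.

\begin{thm}\label{th:mon}
Let $k$ be a commutative ring. For $L\in\Pic\D(k)$, $\nu\in N_\infty(k)$, and $u\in U(k)$, the functors
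\begin{equation}\label{eq:list}
(L^{\otimes d}\otimes K_d^\nu)\lotimes_{\Ga^d_k}\theta_u(-)\qquad(d\ge0)
\end{equation}
form a monoidal equivalence, where $K_d^\nu=\Ga^d$ for $d\le1$. Conversely, for each monoidal equivalence $\Phi$ there is a unique triple $(L,\nu,u)$ such that, for all $d$, the functors $\Phi_d$ and \eqref{eq:list} have isomorphic restrictions to the finitely generated projective objects. If $\Phi_d$ is standard, that is, given by a complex of bimodules over the Schur algebra, then it is isomorphic to \eqref{eq:list}.
\end{thm}

Over a field, the list \eqref{eq:list} consists of the functors $K_d^n[sd]\lotimes_{\Ga^d_k}-$ with $n,s$ independent of $d$. Over $\bbZ$ it is uncountable.

Let us discuss related work. Touz\'e expressed the iterates of Koszul duality through the derived functors of Dold and Puppe \cite{To1}, and the compatibility with external tensor products is treated in \cite{Ch,To1,Kr}. Over a field he recently proved that exact symmetric tensor functors out of the abelian category of strict polynomial functors are determined by their value on the identity functor \cite{To2}. Invertible complexes of permutation modules for a finite group were classified by Miller over a field \cite{Mi}, and by G\'omez and Miller over noetherian rings, also by fibrewise invariants; see the account in \cite[\S3]{GM}. We rely on Miller's theorem. What we add over a field is that only two parameters survive when all stabilisers are Young subgroups. The passage to arbitrary rings does not use \cite{GM}.

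We do not determine the group of all derived autoequivalences of a Schur algebra. It is larger in general; for instance, different blocks can be shifted independently.

\subsection*{Convention}
Unless stated otherwise, $k$ is an arbitrary commutative ring. Complexes are graded cohomologically.

\section{Strict polynomial functors and permutation modules}

We translate the problem into the language of symmetric groups. The notation is that of \cite{Kr}. The compatibility of this translation with the internal tensor product is due to Aquilino and Reischuk \cite{AR}.

\subsection*{Strict polynomial functors}
Consider the category whose objects are the finitely generated projective $k$-modules, with morphisms $\Hom_{\frS_d}(V^{\otimes d},W^{\otimes d})$. Its $k$-linear functors to $k$-modules form $\Rep\Ga^d_k$. The internal tensor product has unit $\Ga^d$, and on representable functors it is given by $\Ga^{d,V}\otimes_{\Ga^d_k}\Ga^{d,W}=\Ga^{d,V\otimes W}$. We write $\Ga^\la=\Ga^{\la_1}*\cdots*\Ga^{\la_r}$.

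Since $\Rep\Ga^d_k$ is the module category of a Schur algebra \cite[Theorem~2.10]{Kr}, the perfect complexes are the compact objects of its derived category. Equivalences preserve compactness and $\Ga^d$ is compact. So an invertible complex and its inverse are perfect, and $\Pic\Ga^d_k$ is the Picard group of the tensor category $\D_d$.

\subsection*{Young modules}
A \emph{Young subgroup} of $\frS_d$ consists of the permutations that preserve each block of some partition of the set $\{1,\ldots,d\}$. These subgroups are closed under conjugation and intersection.

Fix a Young subgroup $G$. Let $\Y_k(G)$ be the category of direct summands of permutation modules $k[\Omega]$, where $\Omega$ is a finite $G$-set all of whose stabilisers are Young subgroups. Let $\K_k(G)$ be its bounded homotopy category. These categories are preserved by the tensor product $\otimes$ over $k$, by the duality $(-)^*=\Hom_k(-,k)$, by outer products $\boxtimes$, and by restriction and induction between Young subgroups. An object $X$ is invertible if and only if the canonical morphism $k\to X^*\otimes X$ is an isomorphism.

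The module $\Hom_G(k[\Omega],k[\Omega'])$ is free on the orbits in $\Omega\times\Omega'$. Hence for $M,N\in\Y_k(G)$ the $k$-module $\Hom_G(M,N)$ is finitely generated projective, and its formation commutes with base change. For the same reason
\begin{equation}\label{eq:kun}
\Hom_{G\times G'}(M\boxtimes M',N\boxtimes N')\cong\Hom_G(M,N)\otimes\Hom_{G'}(M',N').
\end{equation}

\begin{prop}\label{pr:dict}
Sending $M$ to the functor $V\mapsto(M\otimes V^{\otimes d})^{\frS_d}$ identifies $\Y_k(\frS_d)$ with the finitely generated projective objects of $\Rep\Ga^d_k$, and hence $\K_k(\frS_d)$ with $\D_d$. The product $\otimes$ corresponds to the internal tensor product, $\Ind(X\boxtimes Y)$ to $X*Y$, and $k[\frS_d/\frS_\la]$ to $\Ga^\la$.
\end{prop}
\begin{proof}
The module $(W^*)^{\otimes d}$ is sent to $\Ga^{d,W}$. On these modules the functor is fully faithful by Yoneda's lemma, and it preserves tensor products by the definition of $\otimes_{\Ga^d_k}$. Every Young subgroup stabilises one of the standard basis vectors of $(k^d)^{\otimes d}$ and is its full stabiliser. So on both sides each object is a summand of a finite sum of the objects just considered. This gives the tensor equivalence. The remaining claims follow from \eqref{eq:kun} and Frobenius reciprocity.
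\end{proof}

From now on we make this identification. In particular, $\otimes$ denotes the derived internal tensor product on $\D_d$, and $\Ga^d$ is the trivial module $k$.

For $X\in\K_k(G)$ let $|X|$ denote the underlying complex of $k$-modules. The tensor functor $X\mapsto|X|$ has a section, which equips a bounded complex of finitely generated projective $k$-modules with the trivial action.

\subsection*{The exterior power}
We use the projective resolution of $\La^d$ from \cite[Lemma~4.7]{Kr}. As an object of $\K_k(\frS_d)$ it has the following form. In degree $r-d$, for $1\le r\le d$, a basis of $K_d$ is given by the ordered partitions $(B_1,\ldots,B_r)$ of $\{1,\ldots,d\}$ into non-empty blocks. The differential is
\begin{equation}\label{eq:koszul}
(B_1,\ldots,B_r)\mapsto\sum_i(-1)^i\sum_{B_i=B'\sqcup B''}(B_1,\ldots,B',B'',\ldots,B_r),
\end{equation}
with $B',B''$ non-empty. The cohomology is the sign representation in degree zero, so $|K_d|\cong k$. By \cite[Proposition~4.8, Theorem~4.9]{Kr}, the object $K_d$ is invertible and $K_d^2\cong S^d$.

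\subsection*{Fibres}
For a prime $\frp\subseteq k$ with residue field $k(\frp)$, the \emph{fibre} of $X\in\K_k(G)$ at $\frp$ is $X\otimes_kk(\frp)$. For $f\in k$ we write $X_f=X\otimes_kk[1/f]$.

\begin{lem}\label{le:fibre}
Let $X\in\K_k(G)$.
\begin{enumerate}
\item If all fibres of $X$ are invertible, then $X$ is invertible.
\item If the fibre at $\frp$ is isomorphic to $k(\frp)$, then $X_f\cong k[1/f]$ for some $f\notin\frp$.
\item If this holds for all $\frp$ and $|X|\cong k$, then $X\cong k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be the sum of the modules $k[G/H]$, where $H$ runs through the Young subgroups in $G$. It generates $\K_k(G)$ as a thick subcategory. So an object $Z$ is zero if and only if the complex $\Hom_G(W,Z)$ is acyclic. This is a bounded complex of finitely generated projective $k$-modules, compatible with base change. If it is acyclic over $k(\frp)$, then by Nakayama's lemma it is acyclic near $\frp$.

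Passing to cones, we see that a morphism which is an isomorphism on the fibre at $\frp$ is an isomorphism near $\frp$, and that a morphism which is an isomorphism on all fibres is an isomorphism. Applied to $k\to X^*\otimes X$, this gives (1).

Now consider the inclusion $X^G\to X$ of the complex of invariants. It is natural in $X$ and compatible with base change. In (2) it is an isomorphism at $\frp$, hence near $\frp$. Moreover $X^G$ is a perfect complex over $k$ with fibre $k(\frp)$, so it is isomorphic to $k$ near $\frp$. In (3) the inclusion is an isomorphism, and therefore $X\cong X^G\cong|X|\cong k$.
\end{proof}

\section{Invertible objects over a field}

In this section $k$ is a field. In positive characteristic, an invertible complex is controlled by the degrees of its Brauer quotients. This method is due to Miller \cite{Mi}.

\subsection*{Brauer quotients}
Suppose that $k$ has characteristic $p>0$, and let $P$ be a $p$-subgroup of a finite group $G$. The \emph{Brauer quotient} $\Br_P$ is an additive functor from the direct summands of finitely generated permutation $kG$-modules to vector spaces \cite{Bro}. It sends $k[\Omega]$ to $k[\Omega^P]$, and the matrix of a homomorphism to the submatrix indexed by the fixed points. It preserves tensor products, and it annihilates projective modules when $P\neq1$.

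Let $X$ be invertible in the bounded homotopy category of these modules. Then $\Br_PX$ has one-dimensional cohomology, concentrated in a degree $h_X(P)$. We have $h_{X\otimes Y}=h_X+h_Y$ and $h_{X[1]}=h_X-1$. The following is part of the main theorem of \cite{Mi}. The identity in (1) is the analogue of Borel's formula for group actions on spheres.

\begin{thm}[Miller]\label{th:miller}
Let $X$ be invertible as above.
\begin{enumerate}
\item If $Q\trianglelefteq P$ are $p$-subgroups with $P/Q\cong(\bbZ/p)^2$, then
\begin{equation}\label{eq:borel}
h_X(Q)-h_X(P)=\sum_{Q<R<P}\bigl(h_X(R)-h_X(P)\bigr).
\end{equation}
\item If $h_X=0$, then $X$ is homotopy equivalent to a one-dimensional module in degree zero.
\end{enumerate}
\end{thm}

For $P\subseteq\frS_d$, the \emph{type} of $P$ is the partition of $d$ formed by its orbit lengths, and $\ell(P)$ denotes the number of orbits.

\begin{lem}\label{le:type}
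For an invertible object $X\in\D_d$, the integer $h_X(P)$ depends only on the type of $P$. Moreover, $h_{K_d}(P)=\ell(P)-d$.
\end{lem}
\begin{proof}
Whether $P$ lies in a given Young subgroup depends only on the orbits of $P$. So the same is true for $\Omega^P$ when the stabilisers of $\Omega$ are Young subgroups, and hence for the functor $\Br_P$ on $\Y_k(\frS_d)$. Conjugate subgroups give isomorphic functors. This proves the first claim.

An ordered partition is fixed by $P$ exactly when its blocks are unions of orbits. By \eqref{eq:koszul}, the complex $\Br_PK_d$ is therefore $|K_{\ell(P)}|$, moved so that its top term lies in degree $\ell(P)-d$.
\end{proof}

\subsection*{Two invariants}
Suppose that $0<p\le d$. Let $\frS_p\subseteq\frS_d$ permute the first $p$ letters, and let $C\subseteq\frS_p$ be generated by a $p$-cycle. The proper Young subgroups of $\frS_p$ have order prime to $p$. Hence every object of $\Y_k(\frS_p)$ is a direct sum of trivial modules and projective modules.

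\begin{lem}\label{le:div}
If $X\in\D_d$ is invertible, then $p-1$ divides $h_X(1)-h_X(C)$.
\end{lem}
\begin{proof}
We may assume that $p$ is odd. Let $Z$ be the restriction of $X\otimes X$ to $\frS_p$. After removing contractible summands, no component of the differential between indecomposable modules is an isomorphism. Then $\Br_CZ$ has zero differential. So the terms of $Z$ contain exactly one trivial summand, in degree $2h_X(C)$, and all other summands are projective. Thus $Z\cong k[-2h_X(C)]$ in the stable category $\D^b(k\frS_p)/\D^{\mathrm{per}}(k\frS_p)$.

On the other hand, the cohomology of $Z$ is the square of a one-dimensional representation of $\frS_d$, hence trivial. So $Z\cong k[-2h_X(1)]$ in $\D^b(k\frS_p)$. The claim follows because the trivial $k\frS_p$-module has period $2(p-1)$ under the syzygy functor.
\end{proof}

\begin{lem}\label{le:vanish}
If $X\in\D_d$ is invertible and $h_X(1)=h_X(C)=0$, then $X\cong k$.
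\end{lem}
\begin{proof}
We show $h_X(P)=0$ by descending induction on $\ell=\ell(P)$. The types $(1^d)$ and $(p,1^{d-p})$ are covered by the hypothesis. By Lemma~\ref{le:type} we may take $P=A_1\times\cdots\times A_\ell$, where $A_i$ is elementary abelian and acts regularly on the $i$th orbit, and $|A_1|\ge|A_2|\ge\cdots$.

Suppose that $|A_1|\ge p^2$. Let $Q$ arise from $P$ by replacing $A_1$ with a subgroup of index $p^2$. Then $Q$ and the $p+1$ intermediate groups have more orbits than $P$. So \eqref{eq:borel} reads $-h_X(P)=-(p+1)h_X(P)$.

In the remaining case $|A_1|=|A_2|=p$. Let $Q=A_3\times\cdots\times A_\ell$. The groups $Q$, $A_1\times Q$, and $A_2\times Q$ have more orbits than $P$, while the other $p-1$ intermediate groups have the same orbits as $P$. So \eqref{eq:borel} reads $-h_X(P)=-2h_X(P)$.

In both cases $h_X(P)=0$. By Theorem~\ref{th:miller}, the complex $X$ is homotopy equivalent to the trivial or the sign representation, which is then a summand of $X^0$. For $p=2$ the two coincide. For odd $p$ the sign representation is excluded, since its restriction to $\frS_p$ is neither trivial nor projective.
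\end{proof}

\begin{prop}\label{pr:field}
Let $k$ be a field and $d\ge2$. Every invertible object of $\D_d$ is isomorphic to $K_d^n[s]$ for some $n,s\in\bbZ$. The integer $s$ is unique. The integer $n$ is unique if $d!=0$ in $k$; otherwise $K_d$ has order two.
\end{prop}
\begin{proof}
If $d!\ne0$, then $\Y_k(\frS_d)$ is the semisimple category of all finite dimensional representations. The invertible complexes are the shifts of the trivial representation and of the sign representation $K_d$, and these two are distinct.

Now let $d!=0$, so that $0<p\le d$. By Lemma~\ref{le:type}, the function $h$ of $K_d^n[s]$ has the values $-s$ at $1$ and $-s-n(p-1)$ at $C$. This gives uniqueness. For an invertible $X$, Lemma~\ref{le:div} provides $n,s$ such that these values are $h_X(1)$ and $h_X(C)$. Apply Lemma~\ref{le:vanish} to $X\otimes K_d^{-n}[-s]$.
\end{proof}

The next lemma is a form of the exponential property of the exterior algebra; compare \cite[Lemma~3.2]{Kr}.

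\begin{lem}\label{le:res}
Over a field, $\Res K_{a+b}\cong K_a\boxtimes K_b$ in $\K_k(\frS_a\times\frS_b)$.
\end{lem}
\begin{proof}
Both sides are invertible, with the sign representation in degree zero as cohomology. This suffices in characteristic zero. In characteristic $p$, the orbits of a $p$-subgroup $P\subseteq\frS_a\times\frS_b$ are those of its two projections. So both sides have $h(P)=\ell(P)-a-b$. Apply Theorem~\ref{th:miller}(2) to their quotient.
\end{proof}

\section{Invertible objects over a ring}

We return to an arbitrary commutative ring and fix $d\ge2$. It remains to decide how the exponent in Proposition~\ref{pr:field} can vary over $\Spec k$.

\subsection*{Between divided and symmetric powers}
Let $\alpha\colon\Ga^d\to S^d$ be the composite $\Ga^dV\subseteq V^{\otimes d}\to S^dV$. Let $\beta\colon S^d\to\Ga^d$ be induced by $\sum_{\sigma\in\frS_d}\sigma$. Both $\alpha\beta$ and $\beta\alpha$ are multiplication by $d!$.

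\begin{lem}\label{le:glue}
Let $Z$ be an open and closed subset of $V(d!)$. Then $\Ga^d\oplus S^d$ has an invertible direct summand $T_Z$ whose fibre is $S^d$ at the primes in $Z$ and $\Ga^d$ at all other primes.
\end{lem}
\begin{proof}
Lift to $a\in k$ the idempotent of $k/(d!)$ that vanishes exactly on $Z$. Set $b=1-a$, so that $ab=c\cdot d!$ for some $c\in k$. Then
\[E=\begin{bmatrix}a&c\beta\\ \alpha&b\end{bmatrix}\]
is an idempotent endomorphism of $\Ga^d\oplus S^d$. Its image $T_Z$ is perfect, being a summand of a perfect object. Over $k[1/a]$ and $k[1/b]$, respectively, we have
\[E=\begin{bmatrix}a\\ \alpha\end{bmatrix}\begin{bmatrix}1&a^{-1}c\beta\end{bmatrix}
\quad\text{and}\quad
E=\begin{bmatrix}b^{-1}c\beta\\ 1\end{bmatrix}\begin{bmatrix}\alpha&b\end{bmatrix}.\]
In each case the product in the opposite order is $a+b=1$. Hence $(T_Z)_a\cong\Ga^d$ and $(T_Z)_b\cong S^d$.

A prime in $Z$ does not contain $b$, and a prime in $V(d!)\setminus Z$ does not contain $a$. Any other prime avoids $a$ or $b$, and there the fibres of $\Ga^d$ and $S^d$ are isomorphic. So the fibres are as claimed, and $T_Z$ is invertible by Lemma~\ref{le:fibre}(1).
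\end{proof}

\subsection*{The Picard group}

\begin{proof}[Proof of Theorem~\ref{th:pic}]
The homomorphism $\Pic\Ga^d_k\to\Pic\D(k)$ given by $X\mapsto|X|$ is split by the trivial action. So $\Pic\Ga^d_k=\Pic\D(k)\times\Pic^0$, where $\Pic^0$ is the kernel.

Let $X\in\Pic^0$ and $\frp\in\Spec k$. By Proposition~\ref{pr:field}, the fibre of $X$ at $\frp$ is $K_d^m$ for some integer $m$. This integer is unique if $d!\in\frp$, and unique modulo two otherwise. Lemma~\ref{le:fibre}(2), applied to $X\otimes K_d^{-m}$, shows that $X\cong K_d^m$ near $\frp$. Since each element of $\Pic\D(k)$ is locally a shift of $k$, this proves one implication in (1). The other follows from Lemma~\ref{le:fibre}(1).

It also follows that $\e(\frp)=m\bmod2$ and $n(\frp)=m$ are locally constant on $\Spec k$ and $V(d!)$, respectively. We obtain a homomorphism $\Pic^0\to N_d(k)$, which is injective by Lemma~\ref{le:fibre}(3).

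To prove surjectivity, let $(\e,n)\in N_d(k)$. Choose the idempotent $e\in k$ such that $e\notin\frp$ exactly when $\e(\frp)=1$. The object $eK_d\oplus(1-e)\Ga^d$ lies in $\Pic^0$ and has first invariant $\e$. So we may assume $\e=0$, and then $n$ takes even values. As $V(d!)$ is quasi-compact, $n$ is an integer combination of functions $2\chi_Z$, where $\chi_Z$ is the characteristic function of an open and closed subset $Z$. The pair $(0,2\chi_Z)$ is the image of $|T_Z|^{-1}\otimes T_Z$, by Lemma~\ref{le:glue}.

Thus $\Pic^0\cong N_d(k)$, and we define $K_d^\nu$ to be the object corresponding to $\nu$.
\end{proof}

\subsection*{The integers}
For $k=\bbZ$ and a prime $p\le d$, let $T_p=T_{\{(p)\}}$. Following \cite{Kr}, a representation is \emph{finite} if its values are finitely generated projective $k$-modules.

\begin{cor}
Let $k=\bbZ$ and $d\ge2$.
\begin{enumerate}
\item The group $\Pic\Ga^d_\bbZ$ is free abelian. A basis consists of $\Ga^d[1]$, $\La^d$, and the $T_p$ for odd primes $p\le d$. Moreover, $S^d\cong\bigotimes_{p\le d}T_p$.
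\item Up to isomorphism, exactly $2^{\pi(d)}+1$ finite representations are invertible, namely $\La^d$ and the $T_Z$.
\end{enumerate}
\end{cor}
\begin{proof}
The group $N_d(\bbZ)$ consists of the families $(n_p)_{p\le d}$ of integers of equal parity. Here $\La^d$ corresponds to $(1,\ldots,1)$, and $T_p$ to twice the $p$th unit vector. This gives (1).

The representations listed in (2) are finite and pairwise non-isomorphic. Conversely, the fibres of a finite representation have cohomology only in degree zero. So it suffices to show that $n\in\{0,1,2\}$ whenever $K_d^n$ has this property over a field of characteristic $p\le d$.

Such a complex is isomorphic to a complex of projectives in degrees $\le0$. Therefore $-n(p-1)=h_{K_d^n}(C)\le0$, that is, $n\ge0$. Its Kuhn dual also has cohomology only in degree zero. By \cite[Lemma~4.5]{Kr}, this dual is the internal derived Hom from $K_d^n$ to $S^d$, which is $K_d^{2-n}$. Hence $2-n\ge0$.
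\end{proof}

\section{Koszul duality and the external tensor product}

We now prove Theorem~\ref{th:mon}. The main point is that a monoidal equivalence sends $\Ga^d$ to an invertible object. The remaining ambiguity is an automorphism of the Schur category, which we compute from a known presentation.

\subsection*{The Schur category}
Let $\Sch$ be the strict monoidal category whose objects are the finite sequences $\la$ of positive integers, with morphisms $\Hom(\Ga^\la,\Ga^\mu)$ and product $*$. Let
\[m_{a,b}\colon\Ga^a*\Ga^b\to\Ga^{a+b}\quad\text{and}\quad s_{a,b}\colon\Ga^{a+b}\to\Ga^a*\Ga^b\]
be the multiplication and the comultiplication. In terms of permutation modules, $m_{a,b}$ is the augmentation and $s_{a,b}$ sends $1$ to the sum of the basis elements. Each spans its morphism module, which is free of rank one. They are identities if $a$ or $b$ is zero. On $\Ga^a*\Ga^b$ define
\[E^{(i)}=(m_{a,i}*1)(1*s_{i,b-i})\quad\text{and}\quad F^{(j)}=(1*m_{j,b})(s_{a-j,j}*1).\]

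We use the presentation from \cite[\S4]{BEEO}, in the form of \cite[Theorem~2]{Bru} with $q=1$. The $k$-linear monoidal category $\Sch$ is generated by the $m_{a,b}$ and $s_{a,b}$, subject to associativity, coassociativity, and the relations
\begin{equation}\label{eq:switch}
E^{(i)}F^{(j)}=\sum_{t=\max(0,i-b)}^{\min(i,j)}\binom{a-b+i-j}{t}F^{(j-t)}E^{(i-t)}
\end{equation}
on $\Ga^a*\Ga^b$, for $a,b,i,j\ge0$ with $j\le a$ and $i\le b+j$.

\begin{lem}\label{le:theta}
For each $u\in U(k)$ there is a strict monoidal $k$-linear automorphism $\theta_u$ of $\Sch$ which fixes the objects and all $m_{a,b}$, and sends $s_{a,b}$ to $u^{ab}s_{a,b}$. Every strict monoidal $k$-linear automorphism that fixes the objects and all $m_{a,b}$ is of this form.
\end{lem}
\begin{proof}
Let $u\in U(k)$. The assignment respects coassociativity, since $ab+(a+b)c=bc+a(b+c)$. Now consider \eqref{eq:switch} and set $N=a-b+i-j$. The left side is multiplied by $u$ to the power $j(a-j)+i(b+j-i)$. The $t$th term on the right is multiplied by $u$ to the power $(i-t)(b-i+t)+(j-t)(a+i-j)$. The difference of these exponents is
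\[t(a+b-i-j+t)\equiv t(N-t)\pmod 2.\]
If it is odd, then $t$ is odd and $N$ is even. In that case $\binom Nt$ is even, because $t\binom Nt=N\binom{N-1}{t-1}$, and hence $u\binom Nt=\binom Nt$. So $\theta_u$ is well defined, and it is an involution.

Conversely, let $\theta$ be as in the statement. Then $\theta(s_{a,b})=\sigma_{a,b}s_{a,b}$ for units $\sigma_{a,b}$. Put $u=\sigma_{1,1}$. From $m_{1,1}s_{1,1}=2$ we get $2u=2$. For $b=i=j=1$ and $a\ge2$, the relation \eqref{eq:switch} reads
\[(m_{a-1,1}*1)(1*s_{1,1}m_{1,1})(s_{a-1,1}*1)=s_{a,1}m_{a,1}+(a-1).\]
Applying $\theta$ gives
\[u\sigma_{a-1,1}\bigl(s_{a,1}m_{a,1}+(a-1)\bigr)=\sigma_{a,1}s_{a,1}m_{a,1}+(a-1).\]
The endomorphisms $s_{a,1}m_{a,1}$ and $1$ of the permutation module $k^{a+1}$ are the all-ones matrix and the identity, so they are linearly independent. Comparing coefficients yields $\sigma_{a,1}=u^a$ for all $a$, and the case $a=2$ yields $u^2=1$. Finally, coassociativity implies $\sigma_{a,b}\sigma_{a+b,1}=\sigma_{b,1}\sigma_{a,b+1}$. Thus $\sigma_{a,b}=u^{ab}$ by induction on $b$.
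\end{proof}

The automorphism $\theta_u$ extends to direct sums, summands, and complexes. It gives a monoidal equivalence, which is induced in each degree by a Morita equivalence.

\subsection*{Exponential sequences}
A sequence of objects $X_d\in\D_d$ with $X_0\cong k$ is \emph{exponential} if it is equipped with associative and unital morphisms $\mu_{a,b}\colon X_a*X_b\to X_{a+b}$ whose adjoints
\begin{equation}\label{eq:adj}
X_a\boxtimes X_b\longrightarrow\Res X_{a+b}
\end{equation}
are isomorphisms. In this case the projection formula gives natural isomorphisms
\[(X_a\otimes Y)*(X_b\otimes Z)\cong\Ind\bigl(\Res X_{a+b}\otimes(Y\boxtimes Z)\bigr)\cong X_{a+b}\otimes(Y*Z).\]
They satisfy the associativity and unit axioms because the $\mu_{a,b}$ do. So the functors $X_d\otimes-$ form a monoidal functor. It takes $m_{a,b}$ to $\mu_{a,b}$, since $m_{a,b}$ is the counit $\Ind\Res k\to k$.

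\begin{lem}\label{le:exp}
Let $\Phi$ be a monoidal equivalence. Then the objects $X_d=\Phi_d\Ga^d$, with the morphisms induced by $\Phi(m_{a,b})$, form an exponential sequence.
\end{lem}
\begin{proof}
Associativity and unitality are inherited from the $m_{a,b}$. Let $M\in\Y_k(\frS_a)$ and $N\in\Y_k(\frS_b)$. The complex $\Hom_{\frS_a}(\Phi M,X_a)$ is a bounded complex of projective $k$-modules. Its only cohomology is the projective module $\Hom(M,\Ga^a)$ in degree zero, so it is homotopy equivalent to this module. The same holds for $N$. By \eqref{eq:kun}, the group
\[\Hom(\Phi M\boxtimes\Phi N,(X_a\boxtimes X_b)[i])\]
is therefore $\Hom(M,\Ga^a)\otimes\Hom(N,\Ga^b)$ for $i=0$, and zero otherwise. By adjunction,
\[\Hom(\Phi M\boxtimes\Phi N,\Res X_{a+b}[i])\cong\Hom(\Phi(M*N),\Phi\Ga^{a+b}[i]),\]
which is $\Hom(M*N,\Ga^{a+b})$ for $i=0$, and zero otherwise.

By naturality of the monoidal structure, the map induced by \eqref{eq:adj} for $i=0$ is $f\otimes g\mapsto m_{a,b}(f*g)$. It is bijective, by adjunction and \eqref{eq:kun}.

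The objects $\Phi M$ generate $\D_a$ as a thick subcategory, and the objects $\Phi N$ generate $\D_b$. So the objects $\Phi M\boxtimes\Phi N$ generate $\K_k(\frS_a\times\frS_b)$. It follows that \eqref{eq:adj} is an isomorphism.
\end{proof}

\begin{lem}\label{le:inv}
The objects $X_d$ in Lemma~\ref{le:exp} are invertible.
\end{lem}
\begin{proof}
Both $X_d\otimes\Ga^\la$ and $\Phi_d\Ga^\la$ are isomorphic to $X_{\la_1}*\cdots*X_{\la_r}$. For $A=X_d^*\otimes X_d$ this gives
\[\Hom(\Ga^\la,A[i])\cong\Hom(\Phi_d\Ga^\la,\Phi_d\Ga^d[i])\cong\begin{cases}k&i=0,\\0&i\ne0.\end{cases}\]
So $A$, viewed as a complex of projective functors, has cohomology only in degree zero. It is thus isomorphic to a bounded complex of projectives in degrees $\le0$. Since $A\cong A^*$, it is also isomorphic to one in degrees $\ge0$. The latter complex is exact in positive degrees, so it is homotopy equivalent to a projective object in degree zero. We may therefore assume $A\in\Y_k(\frS_d)$.

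Taking $\la=(1,\ldots,1)$ shows that $|X_d|^*\otimes|X_d|=|A|\cong k$. So each fibre of $|X_d|$ has one-dimensional cohomology, and $k\to|A|$ is an isomorphism on each fibre. Hence the canonical morphism $k\to A$ is a bijective homomorphism of modules, and $X_d$ is invertible.
\end{proof}

\begin{prop}\label{pr:exp}
A sequence of invertible objects $X_d\in\D_d$ can be made exponential if and only if there are $L\in\Pic\D(k)$ and $\nu\in N_\infty(k)$ such that $X_d\cong L^{\otimes d}\otimes K_d^\nu$ for all $d$. The pair $(L,\nu)$ is then unique.
\end{prop}
\begin{proof}
Suppose that the sequence is exponential, and set $L=X_1$. From \eqref{eq:adj} we get $|X_d|\cong L^{\otimes d}$. By Theorem~\ref{th:pic} there are unique $\nu_d\in N_d(k)$, for $d\ge2$, with $X_d\cong L^{\otimes d}\otimes K_d^{\nu_d}$. Now compare the fibres of $\Res X_{d+1}\cong X_d\boxtimes L$. Lemma~\ref{le:res} shows that $\nu_d$ is the restriction of $\nu_{d+1}$. So the $\nu_d$ define an element of $N_\infty(k)$.

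Conversely, let $X_d=L^{\otimes d}\otimes K_d^\nu$. Fix isomorphisms $|X_d|\cong L^{\otimes d}$, taking the identity for $d\le1$. The object $\Res X_{a+b}\otimes(X_a\boxtimes X_b)^{-1}$ has underlying complex $k$, and its fibres are trivial by Lemma~\ref{le:res}. So Lemma~\ref{le:fibre}(3) provides an isomorphism \eqref{eq:adj}.

The automorphisms of an invertible object are the scalars in $k^\times$, and they are detected on the underlying complex. We may therefore rescale each isomorphism \eqref{eq:adj} so that it induces the canonical map $L^{\otimes a}\otimes L^{\otimes b}\to L^{\otimes(a+b)}$. The associativity and unit axioms then hold, because they hold on the underlying complexes.
\end{proof}

\subsection*{Monoidal equivalences}

\begin{proof}[Proof of Theorem~\ref{th:mon}]
The functors \eqref{eq:list} form a monoidal equivalence, by Proposition~\ref{pr:exp} and Lemma~\ref{le:theta}.

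Let $\Phi$ be any monoidal equivalence and $X_d=\Phi_d\Ga^d$. By Lemmas~\ref{le:exp} and~\ref{le:inv}, the functors $X_d\otimes-$ form a monoidal equivalence. By Proposition~\ref{pr:exp}, we have $X_d\cong L^{\otimes d}\otimes K_d^\nu$ for a unique pair $(L,\nu)$.

Both $\Phi$ and $X\otimes-$ take the graded algebra $(\Ga^d,m_{a,b})$ to $(X_d,\mu_{a,b})$. So the functors $\Psi_d=X_d^{-1}\otimes\Phi_d(-)$ form a monoidal equivalence, and there are isomorphisms $\Psi_d\Ga^d\cong\Ga^d$ compatible with the $m_{a,b}$. Their products are isomorphisms $\Psi\Ga^\la\cong\Ga^\la$. Conjugating $\Psi$ by these gives a strict monoidal automorphism of $\Sch$ that fixes the objects and the $m_{a,b}$. By Lemma~\ref{le:theta} it equals $\theta_u$ for some $u\in U(k)$. Thus $\Phi_d$ and \eqref{eq:list} are naturally isomorphic on the $\Ga^\la$, and hence on all finitely generated projective objects.

The element $u$ is unique. Indeed, $\End(\Ga^1*\Ga^1)=k\frS_2$ is commutative, so the action of $\theta_u$ on this ring depends only on the isomorphism class of the functor. This action multiplies the basis element $s_{1,1}m_{1,1}$ by $u$.

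Finally, suppose that $\Phi_d$ is standard. The functor \eqref{eq:list} is standard too, and standard equivalences are closed under composition and inversion \cite{Ri}. So $\Phi_d$ differs from \eqref{eq:list} by an equivalence $B\lotimes_A-$ that is isomorphic to the identity on finitely generated projective modules. Here $A$ is the Schur algebra and $B$ is a complex of bimodules. Evaluating at $A$ shows that $B$ has cohomology only in degree zero. Naturality with respect to the endomorphisms of $A$ shows that $H^0B\cong A$ as a bimodule. Hence $B\lotimes_A-$ is isomorphic to the identity.
\end{proof}

\begin{rem}
All three parameters occur. Over $\bbZ$, the group $N_\infty(\bbZ)$ consists of the families of integers $n_p$ of equal parity, indexed by all primes, so Koszul duality can be iterated a different number of times at each prime. Over $\mathbb F_2[t]/(t^2)$, the element $u=1+t$ gives a monoidal equivalence that fixes every $\Ga^\la$ and is not isomorphic to the identity.
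\end{rem}

\end{document}
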